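\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title{A Sharp Transition from Deterministic to Stochastic Turbulence\\ in Convective Space-Time Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When an open flow is driven twice by the same random inlet signal, the two turbulent fields agree near the inlet (deterministic turbulence) and are separated downstream by ambient noise (stochastic turbulence). Pikovsky recently attributed this to convective space-time chaos. From linear arguments and simulations he estimated the length of the repeatable zone as $N=\Lambda^{-1}\ln(1/\delta)$, where $\delta$ is the noise level and $\Lambda$ is the spatial Lyapunov exponent. We prove that $N$ is a sharp threshold in a lattice of generic smooth circle maps. As $\delta\to0$, the mismatch at distance $xN$ is $\delta^{1-x+o(1)}$ for $x<1$, while for every $x>1$ the two runs become independent in any fixed time window. The relation $\Lambda=\max_v\lambda(v)/v$ to the convective exponent is exact there, although the multipliers fluctuate. We also find a second, strictly longer length, which is not set by $\Lambda$. Up to that length a record of duration $O(\ln\delta^{-1})$ still identifies the inlet signal, although the field appears stochastic. Finally, for a chain of nonlinear amplifiers we prove the nonlinear mismatch law for $x<1$ in any statistically homogeneous regime that has a positive spatial exponent.
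\end{abstract}
\maketitle

\section{Introduction}

A convectively unstable flow forgets its initial state, and its turbulence has to be sustained from the inlet~\cite{Deissler}. Borodulin, Kachanov and co-workers drove a boundary layer with a random but reproducible signal~\cite{BKR,BK}. They observed three features.
\begin{enumerate}
\item Far from the inlet, the statistics do not depend on the signal used.
\item Two runs with the same signal give nearly the same turbulent field over a considerable distance. This is deterministic turbulence.
\item The difference between the runs grows exponentially downstream, until they are uncorrelated. This is stochastic turbulence.
\end{enumerate}

Pikovsky~\cite{P25} explained these features by convective space-time chaos. In such a regime the convective Lyapunov exponent (LE) $\lambda(v)$~\cite{DK} is negative at $v=0$ and positive at some $v>0$. The first property gives reliability, that is, synchronization by common noise~\cite{P84,MS}. The second gives a positive spatial LE $\Lambda$. For noise of size $\delta$, the exponent and the length of the deterministic zone were estimated as
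\begin{equation}
\Lambda=\max_v\frac{\lambda(v)}{v},\qquad N=\frac{\ln(1/\delta)}{\Lambda}.
\label{eq:main}
\end{equation}
These estimates were compared with simulations of a chain of amplifiers and of the Kuramoto--Sivashinsky equation with drift. Related numerical studies of unidirectional lattices are Refs.~\cite{RP,Baia}.

Three questions remain. The first concerns the formula for $\Lambda$. It goes back to Vergni, Falcioni and Vulpiani~\cite{VFV,FVV} (see also~\cite{LPT}), who argued that fluctuations generally reduce it to an inequality. The second is whether linear theory is valid all the way to $N$, since rare bursts can saturate much earlier. The third is what happens beyond $N$. Saturation of the fastest perturbation does not imply that the runs are independent. The rigorous theory of coupled map lattices~\cite{BS,KZ} describes invariant measures and mixing of a single run. To our knowledge it does not locate the transition between two runs.

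We answer all three questions for a lattice of smooth circle maps, with no small parameter other than $\delta$ and no unproved assumption about its dynamics. The main result, Theorem~\ref{th:sharp}, says that the runs pass from agreement to local independence at distance $N+o(N)$. We also show that determinism survives in long records up to a second length, which exceeds $N$ by a constant factor. For the amplifier chain of Ref.~\cite{P25} we answer the second question.

Section~\ref{sec:models} introduces the models. Section~\ref{sec:input} proves universality of the statistics and reliability, and Sec.~\ref{sec:le} treats the exponents. The sharp transition is established in Sec.~\ref{sec:sharp} and the second length in Sec.~\ref{sec:second}. Section~\ref{sec:chain} deals with the amplifier chain. The results and their limits are discussed in Sec.~\ref{sec:disc}.

\section{Dynamical models}
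\label{sec:models}

We write $\|z\|$ for the distance from $z$ to the nearest integer, and $e(z)=\exp(2\pi iz)$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one in the limit considered.

\subsection{A lattice of circle maps}

Let $j$ be time and $n\ge1$ position. Phases $\theta\in\mathbb R/\mathbb Z$ evolve by
\begin{equation}
\theta(j+1,n)=G\big(\theta(j,n)\big)+b\,\theta(j,n-1)\pmod 1,\qquad \theta(j,0)=f_j .
\label{eq:lab}
\end{equation}
Here $b\ge2$ is an integer and $G$ is a $C^2$ circle diffeomorphism, so that $G(z+1)=G(z)+1$ and $g=G'>0$. Throughout, we assume that the Fourier coefficients of $g$ satisfy
\begin{equation}
\hat g_1\ne0,\qquad |\hat g_\ell|>\sum_{j\ge1}|\hat g_{\ell b^j}|\quad\text{for some $\ell\ge1$ not divisible by $b$.}
\label{eq:H}
\end{equation}
This holds with $\ell=1$ for every Arnold map
\begin{equation}
G(z)=z+\Omega+\frac{K}{2\pi}\sin2\pi z,\qquad 0<K<1 .
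\label{eq:arnold}
\end{equation}
Condition~\eqref{eq:H} is open in the $C^2$ topology, because $|\hat g_k|\le\max|g'|/(2\pi k)$. It is also dense: approximate $g$ by a trigonometric polynomial with $\hat g_1\neq0$, and add a small harmonic of higher order $\ell$ not divisible by $b$. We put $M=\max|g'|$ and $g_{\min}=\min g<1$.

It is convenient to use the retarded time $t=j-n$. With $\theta_{t,n}=\theta(t+n,n)$,
\begin{equation}
\theta_{t,n}=b\,\theta_{t,n-1}+G(\theta_{t-1,n}),\qquad \theta_{t,0}=f_t .
\label{eq:lat}
\end{equation}
We call $(\theta_{t,n})_{n\ge1}$ the \emph{row} $t$. Initial data are prescribed on a row. Laboratory data at $j=0$, for instance, determine the row $t=-1$. Iterating in $n$ gives
\begin{equation}
\theta_{t,n}=b^nf_t+C_{t,n},\qquad C_{t,n}=\sum_{k=1}^nb^{n-k}G(\theta_{t-1,k}).
\label{eq:tri}
\end{equation}
The shift $C_{t,n}$ depends only on the preceding row. This structure is familiar from permutive cellular automata~\cite{Hedlund}. Unless stated otherwise the inlet is \emph{white}, meaning that the $f_t$ are independent and uniform on the circle.

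As in Ref.~\cite{P25}, ambient noise is added to one of the two runs:
\begin{equation}
\theta^\delta_{t,n}=b\,\theta^\delta_{t,n-1}+G(\theta^\delta_{t-1,n})+\delta\xi_{t,n},\qquad
\theta^\delta_{t,0}=f_t+\delta\xi_{t,0}.
\label{eq:noisy}
\end{equation}
The noise is independent of $f$, and $|\xi_{t,n}|\le1$. The inlet values $\xi_{t,0}$ are independent, with a common density $p$ of finite total variation $\operatorname{var}p$ on $\mathbb R$. The bulk values ($n\ge1$) are independent of the inlet values and otherwise arbitrary. In particular, they may vanish.

\subsection{A chain of amplifiers}
\label{sec:chainmodel}

The second model is the chain studied in Refs.~\cite{P89,P25},
\begin{equation}
\dot u_1=-u_1+f(t),\qquad \dot u_n=-u_n+F(u_{n-1}),\quad n\ge2 .
\label{eq:chain}
\end{equation}
We assume that $F$, $F'$ and $F''$ are bounded. The map $F(u)=1-2u^2$ is included after a modification outside its invariant interval $[-1,1]$. After transients, $u_n=DF(u_{n-1})$, where $(Dh)(t)=\int_0^\infty e^{-s}h(t-s)\,ds$.

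We call a regime \emph{homogeneous} if $f=F(u_0)$ for a random signal $u_0$, and the law of $(u_n(t))_{n\ge0}$ is invariant under time shifts and under $n\to n+1$. This is the developed state for which Ref.~\cite{P25} defines the spatial LE. The second run $u^\delta$ has the inlet $f+\delta\xi$, where $\xi$ is independent Gaussian white noise. We return to this model in Sec.~\ref{sec:chain}. Until then we consider the lattice.

\section{Random input: universal statistics and reliability}
\label{sec:input}

\subsection{Statistics far from the inlet}

\begin{proposition}\label{pr:stat}
Suppose that $f_t$, given its past and the initial row, has a density whose total variation on the circle is at most $S$. Then the law of any $w$ consecutive values at site $n$, after the initial row, is within total variation distance $wSb^{-n}$ of the uniform law.
\end{proposition}

\begin{proof}
If $f_t$ has conditional density $q$, then $b^nf_t \bmod 1$ has density $b^{-n}\sum_{i=0}^{b^n-1}q((z+i)/b^n)$. This is a Riemann sum for $\int q=1$, with error at most $Sb^{-n}$. By~\eqref{eq:tri}, the same bound holds for the conditional density of $\theta_{t,n}$. The errors of $w$ successive steps add.
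\end{proof}

For a white inlet $S=0$. Each $\theta_{t,n}$ is then uniform and independent of all earlier rows.

\subsection{Reliability}

Synchronization of a single randomly driven circle map is classical~\cite{Antonov}. We need a version with explicit dependence on $n$.

\begin{proposition}\label{pr:rel}
There are constants $r<1$ and $B>1$ with the following property. Let two solutions $\theta,\bar\theta$ of~\eqref{eq:lat} share a white inlet for $t>t_0$, independent of their rows at $t_0$. Then
\begin{equation}
\E\|\bar\theta_{t,n}-\theta_{t,n}\|\le B^nr^{\,t-t_0-1},\qquad t>t_0 .
\label{eq:rel}
\end{equation}
This remains true if the same prescribed numbers are added to the right-hand sides for both solutions.
\end{proposition}

\begin{proof}
Put $H(z,d)=G(z+d)-G(z)$. Let $\phi(d)=\sqrt{d(1-d)}$ on $[0,1]$, extended periodically. Then $\phi(d)\ge\|d\|$, and $\phi$ is subadditive on the circle by concavity and symmetry.

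For $0<d<1$, the function $H(\cdot,d)$ has values in $(0,1)$ and mean $d$. It is not constant, since $\hat g_1\ne0$. By Jensen's inequality, the ratio $\int_0^1\phi(H(z,d))\,dz/\phi(d)$ is less than one. It is continuous in $d$ and tends to $\int\sqrt g<1$ as $d\to0$ or $1$. Its supremum $\rho$ therefore satisfies
\[
\int_0^1\sqrt g\le\rho<1 .
\]

The difference $d=\bar\theta-\theta$ obeys $d_{t,n}=b\,d_{t,n-1}+H(\theta_{t-1,n},d_{t-1,n})$, with $d_{t,0}=0$. Let $t\ge t_0+2$. By~\eqref{eq:tri}, $d_{t-1,n}$ is determined by the rows $t-2$, while $\theta_{t-1,n}$ is uniform given these rows. Hence $a_{t,n}=\E\phi(d_{t,n})$ satisfies
\[
a_{t,n}\le b\,a_{t,n-1}+\rho\,a_{t-1,n}.
\]
Choose $r=(1+\rho)/2$ and $B=b/(1-\rho/r)$. The right-hand side of~\eqref{eq:rel} satisfies this relation with equality, and it dominates $a_{t,n}$ at $n=0$ and at $t=t_0+1$. Induction completes the proof. Common additive terms cancel in $d$ and preserve uniformity.
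\end{proof}

The bound is summable in $t_0$. Solutions started from the zero row at $t_0\to-\infty$ thus converge almost surely to a function of the present and past inlet. From now on $\theta$ denotes this stationary response. Conditioning on the noise defines $\theta^\delta$ in the same way.

The field $\theta$ is ergodic in time, being a shift-equivariant function of the white inlet. Its law is also invariant under $n\to n+1$. Indeed, the signal at site~1 is white, and by~\eqref{eq:rel} the rest of the field is the stationary response to it.

\section{Convective and spatial Lyapunov exponents}
\label{sec:le}

Linear perturbations obey $U_{t,n}=b\,U_{t,n-1}+g(\theta_{t-1,n})U_{t-1,n}$. Their propagator $Z(P\to Q)$, between points with $n\ge1$, is a sum over directed paths. A step $(t,n-1)\to(t,n)$ has weight $b$, and a step $(t-1,n)\to(t,n)$ has weight $g(\theta_{t-1,n})$. This is the directed polymer representation of Refs.~\cite{LPR,PP}. The response to the inlet value $f_s$, and the total gain, are
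\[
W_s(t,n)=b\,Z\big((s,1)\to(t,n)\big),\qquad A_{t,n}=\sum_{s\le t}W_s(t,n).
\]
We set $W_s(t,n)=0$ for $t<s$. In retarded time, the convective LE is
\[
\lambda(v)=\lim_{j\to\infty}\frac1j\ln Z\big((0,1)\to(j-\lfloor vj\rfloor,\,1+\lfloor vj\rfloor)\big).
\]

\begin{theorem}\label{th:le}
For $0\le v<1$ this limit exists almost surely and is not random, and $\lambda(0)=\int_0^1\ln g<0$. Moreover, $n^{-1}\ln A_{0,n}$ converges in probability to
\begin{equation}
\Lambda=\max_{0<v<1}\frac{\lambda(v)}v\ \ge\ \ln\frac{b}{1-e^{\lambda(0)}}\ >\ \ln b .
\label{eq:Lambda}
\end{equation}
\end{theorem}

In particular, the lattice is convectively chaotic in the sense of Ref.~\cite{P25}.

\begin{proof}
The statement on $\lambda(0)$ follows from the law of large numbers and Jensen's inequality.

\emph{Growth along rays.} Every step has weight at least $g_{\min}$. For points ordered componentwise as $P'\le P\le Q\le Q'$, prolonging paths gives
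\begin{equation}
Z(P'\to Q')\ge g_{\min}^{\,|P-P'|_1+|Q'-Q|_1}\,Z(P\to Q).
\label{eq:prolong}
\end{equation}
Let $O=(0,1)$, and let $X$ be a vector of two positive integers. Along the points $O+iX$, the process $\ln Z$ is stationary and superadditive, and its modulus grows at most linearly. By Kingman's theorem~\cite{Kingman}, $i^{-1}\ln Z(O\to O+iX)$ converges almost surely and in mean to a limit $\Gamma(X)$.

Apply~\eqref{eq:prolong} with $P'=O$, $P=O+(1,0)$, $Q=P+iX$ and $Q'=O+(i+1)X$. This shows that $\Gamma(X)$ is at least as large as its time shift. The two have the same law, so they are equal, and $\Gamma(X)$ is constant by ergodicity.

The function $\Gamma$ is homogeneous and locally bounded, and taking expectations shows that it is superadditive. It therefore extends to a continuous concave function on the open quadrant. Squeezing between rational directions with~\eqref{eq:prolong} gives $i^{-1}\ln Z(O\to O+X_i)\to\Gamma(X)$ almost surely whenever $X_i/i\to X$ in that quadrant. Thus $\lambda(v)=\Gamma(1-v,v)$, and $\lambda(v)/v=\Gamma(\sigma,1)$ with $\sigma=(1-v)/v$. By stationarity, for deterministic $s,t$,
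\begin{equation}
n^{-1}\ln W_s(t,n)\to\Gamma(\sigma,1)\quad\text{in probability, if }(t-s)/n\to\sigma>0 .
\label{eq:ray}
\end{equation}

\emph{Bounds.} The sum $W_{-i}(0,n)$ contains $\binom{i+n-1}{i}$ paths. Along each path the $i$ random weights lie in different rows, so they are independent copies of $g(z)$ with $z$ uniform. Put $h(\sigma)=(1+\sigma)\ln(1+\sigma)-\sigma\ln\sigma$. The inequality of arithmetic and geometric means, and the trivial upper bound, give
\[
\sigma\lambda(0)\le\Gamma(\sigma,1)-\ln b-h(\sigma)\le\sigma\ln\max g .
\]
The choice $\sigma/(1+\sigma)=e^{\lambda(0)}$ yields the lower bound in~\eqref{eq:Lambda}. Also, $\Gamma(\sigma,1)\to\ln b$ as $\sigma\to0$. Subadditivity of the square root gives
\begin{equation}
\E\sqrt{W_{-i}(0,n)}\le b^{n/2}\binom{i+n-1}{i}\rho^i\le B^nr^i ,
\label{eq:half}
\end{equation}
where we used $\sum_i\binom{i+n-1}{i}(\rho/r)^i=(1-\rho/r)^{-n}$. Hence $\Gamma(\sigma,1)\to-\infty$ as $\sigma\to\infty$. Its maximum $\Lambda$ is therefore attained at some $\sigma^*\in(0,\infty)$.

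\emph{Total gain.} The single term $s=-\lfloor\sigma^*n\rfloor$ gives the lower bound on $A_{0,n}$. For the upper bound, \eqref{eq:half} shows that the terms with $-s>\sigma_0n$ sum to less than one w.h.p., if $\sigma_0$ is large. In each remaining term, round $-s$ up to a positive multiple of $\lceil\gamma n\rceil$, with $\gamma>0$ small. By~\eqref{eq:prolong} this costs a factor of at most $g_{\min}^{-\lceil\gamma n\rceil}$. A bounded number of directions is left, and~\eqref{eq:ray} applies to each. Letting $\gamma\to0$ completes the proof.
\end{proof}

\section{From deterministic to stochastic turbulence}
\label{sec:sharp}

Define the two lengths
\[
N=\frac{\ln(1/\delta)}{\Lambda},\qquad N_*=\frac{\ln(1/\delta)}{\ln b}>N .
\]

\begin{theorem}\label{th:sharp}
Let $\delta\to0$.

(a) If $0<x<1$ and $n=\lfloor xN\rfloor$, then
\[
\frac{\ln\|\theta^\delta_{0,n}-\theta_{0,n}\|}{\ln\delta}\to1-x\quad\text{in probability.}
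\]

(b) If $x>1$ and $n=n(\delta)\ge xN$, then for every fixed $w$ the $2w$ phases $\theta_{t,n},\theta^\delta_{t,n}$, $-w<t\le0$, converge in law to independent uniform variables.
\end{theorem}

For example, the correlation $\E\cos2\pi(\theta^\delta_{0,n}-\theta_{0,n})$, as a function of $n/N$, tends to a step from one to zero at $n/N=1$.

\subsection{The deterministic zone}

We first discard the remote past. Let $T=\lceil C_1N\rceil$, where $C_1>\sigma^*+1$ is so large that $B^{2N_*}r^{T/2}\le\delta^2$. Replace $\theta^\delta$ by the run that equals $\theta$ up to the row $-T$ and feels the noise afterwards. Apply~\eqref{eq:rel} conditionally on the noise. For fixed $t$ and $n\le2N_*$, the replacement changes $\theta^\delta_{t,n}$ by more than $\delta$ with probability at most $\delta$. It is thus enough to prove the theorem for the modified run when $n\le2N_*$.

For this run we regard the mismatch as a real number. It is defined by $d_{-T,n}=0$ and, for $t>-T$,
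\begin{equation}
d_{t,n}=b\,d_{t,n-1}+H(\theta_{t-1,n},d_{t-1,n})+\delta\xi_{t,n},\qquad d_{t,0}=\delta\xi_{t,0}.
\label{eq:d}
\end{equation}
Note that $d_{t,n}$ does not depend on $f_t$.

\begin{lemma}\label{le:lin}
Fix $0<x_0<1$ and $0<\beta<(1-x_0)\Lambda$. Put
\[
m=\lfloor x_0N\rfloor,\qquad \epsilon=\delta e^{\Lambda m+\beta N},\qquad s=-\lfloor\sigma^*m\rfloor,\qquad \zeta=\xi_{s,0}.
\]
There is an event of high probability, depending only on $f$, on which the following holds for all values of the noise, all $-T\le t\le0$ and all $1\le n\le m$:
\begin{gather}
\delta A_{t,n}\le\epsilon,\qquad |d_{t,n}|\le4\epsilon,\label{eq:small}\\
\partial_\zeta d_{t,n}=\delta W_s(t,n)\,[1+O(N\epsilon)],\qquad
\partial^2_\zeta d_{t,n}=\delta W_s(t,n)\,O(N\epsilon).\label{eq:der}
\end{gather}
\end{lemma}

\begin{proof}
Prolonging paths gives $A_{t,n}\le g_{\min}^{-(t'-t)}A_{t',m}$ for $t'\ge t$ and $n\le m$. Take $t'$ on a grid of spacing $\lceil\gamma N\rceil$, with $\gamma$ small compared with $\beta$. The grid has a bounded number of points, so Theorem~\ref{th:le} gives the first bound in~\eqref{eq:small} w.h.p. This is the required event.

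The second bound follows by induction on $t$. By the mean value theorem, \eqref{eq:d} is the linear equation with sources $\delta\xi$, in which each weight $g(\theta)$ is replaced by a value of $g$ between $\theta$ and $\theta+d$. If $|d|\le4\epsilon$ in the earlier rows, each weight changes by a factor $1+O(\epsilon)$. A path has at most $T$ such weights, so its total weight changes by a factor $1+O(N\epsilon)$. This is less than two, because $\epsilon$ is exponentially small in $N$.

In the linear equation the inlet sources contribute at most $\delta A_{t,n}$. The sources at site $k\ge1$ contribute at most $b^{-k}\delta A_{t,n}$, since $W_{s'}(t,n)\ge b^kZ((s',k)\to(t,n))$. The total is at most $2\epsilon$, and so $|d_{t,n}|\le4\epsilon$.

Differentiating~\eqref{eq:d} shows that $\partial_\zeta d_{t,n}$ equals $\delta W_s(t,n)$ computed with the weights $g(\theta+d)$. This gives the first formula in~\eqref{eq:der}, and in particular $|\partial_\zeta d|\le2\epsilon$. The logarithmic derivative of a path weight with respect to $\zeta$ is then at most $2\epsilon TM/g_{\min}$ in modulus. This gives the second formula.
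\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(a)]
Take $x_0=x$. By~\eqref{eq:small}, $|d_{0,m}|\le4\epsilon$ w.h.p., and then $\|d_{0,m}\|=|d_{0,m}|$. By~\eqref{eq:ray} and~\eqref{eq:der}, w.h.p.\ $d_{0,m}$ increases with $\zeta$ at a rate of at least $\frac12\epsilon e^{-2\beta N}$ on all of $[-1,1]$. Since $\zeta$ has a bounded density and is independent of everything else, $|d_{0,m}|\ge\epsilon e^{-3\beta N}$ w.h.p. Finally, $\delta e^{\Lambda m}$ equals $\delta^{1-x}$ up to a bounded factor, and $\beta$ is arbitrarily small.
\end{proof}

\subsection{Fluctuations of the gain}

The phase at site $m$ does not depend on the first $m$ base-$b$ digits of the current inlet value. These digits do, however, affect the multipliers upstream of $m$, and hence the gain one time step later. The next lemma bounds this effect from below. Its last step is the antichain argument of Erd\H{o}s~\cite{Erdos}.

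\begin{lemma}\label{le:anti}
There are $c>0$ and an integer $L\ge1$, depending only on $G$ and $b$, with the following property. Let $0<y_1\le\dots\le y_m$, let $C_1',\dots,C_m'$ be real, and put
\[
\Psi(z)=\sum_{k=1}^my_k\,g(b^kz+C_k').
\]
Let $z$ be uniform on $[0,1)$, and obtain $\tilde z$ by drawing the first $m$ base-$b$ digits of $z$ anew. Then, for every integer $J\ge1$ with $2LJ<m$,
\[
\Prob\Big(|\Psi(z)-\Psi(\tilde z)|<\tfrac c4\,y_{m-2LJ}\Big)\le b^LJ^{-1/2}.
\]
\end{lemma}

\begin{proof}
With $\ell$ from~\eqref{eq:H}, set
\[
c=|e(\ell/b)-1|\Big(|\hat g_\ell|-\sum_{j\ge1}|\hat g_{\ell b^j}|\Big)>0,
\]
and choose $L$ with $6Mb^{-L}\le c/2$. For $L<k\le m-L$, consider
\[
\Delta_k(z)=\Psi(z+b^{-k-1})-\Psi(z).
\]
The terms of $\Psi$ with index $j>k$ cancel. A term with $j\le k$ contributes at most $My_kb^{j-k-1}$, so $|\Delta_k|\le My_k$. The Fourier coefficient of $\Delta_k$ at frequency $\ell b^k$ is
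\[
[e(\ell/b)-1]\sum_{j=0}^{k-1}y_{k-j}\,\hat g_{\ell b^j}\,e(\ell b^jC'_{k-j}).
\]
Since $y_{k-j}\le y_k$, its modulus is at least $cy_k$. Therefore $\int_0^1|\Delta_k|\ge cy_k$.

The points whose digits in positions $k-L+1,\dots,k+1$ all equal $b-1$ form a set of measure $b^{-L-1}$. So there is a point $z^*$ outside this set with $|\Delta_k(z^*)|\ge(c-Mb^{-L})y_k$. Call the positions $k-L+1,\dots,k+L$ a \emph{block}, and let $\omega$ be the word of $z^*$ in this block. Adding $b^{-k-1}$ to any $z$ with block word $\omega$ replaces $\omega$ by a fixed word $\omega'\neq\omega$ and changes no other digit.

For such $z$, compare $\Delta_k(z)$ with $\Delta_k(z^*)$. If $k-L\le j\le k$, then $\|b^jz-b^jz^*\|\le b^{j-k-L}$, and these terms differ by at most $4Mb^{-L}y_k$ in total. The terms with $j<k-L$ contribute at most $Mb^{-L}y_k$ to the difference, by the bound above. Hence $\Delta_k(z)$ has the sign of $\Delta_k(z^*)$ and modulus at least $cy_k/2$. In other words, switching between $\omega$ and $\omega'$ in the appropriate direction raises $\Psi$ by at least $cy_k/2$, whatever the other digits are.

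Now use the $J$ disjoint blocks with $k=m-L,\,m-3L,\dots,\,m-(2J-1)L$, and condition on $\tilde z$. The first $m$ digits of $z$ remain independent and uniform. Call a block active if it carries one of its two special words. The number $Y$ of active blocks is binomial, with $J$ trials and success probability $2b^{-2L}$.

Condition further on the set of active blocks and on all digits outside them. What remains are $Y$ independent fair bits, each of which raises $\Psi$ by at least $\frac c2y_{m-2LJ}$. The configurations for which $|\Psi(z)-\Psi(\tilde z)|<\frac c4y_{m-2LJ}$ thus form an antichain in $\{0,1\}^Y$. By Sperner's theorem their probability is at most $2^{-Y}\binom{Y}{\lfloor Y/2\rfloor}\le(1+Y)^{-1/2}$. Finally,
\[
\E(1+Y)^{-1/2}\le\big[\E(1+Y)^{-1}\big]^{1/2}\le(2b^{-2L}J)^{-1/2}.\qedhere
\]
\end{proof}

\subsection{The stochastic zone}

We do not have to follow the mismatch through saturation. The Cauchy--Schwarz inequality bounds the correlations at site $n$ by an oscillatory integral at a site $m$ just before $N$, where Lemma~\ref{le:lin} applies. Comparing two inverse branches of an expanding map in this way is an idea from the theory of mixing~\cite{Dolgopyat,Tsujii}. Here the integration variable is one value of the ambient noise.

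\begin{proof}[Proof of Theorem~\ref{th:sharp}(b)]
It suffices to show that $\E\chi\to0$ for every nontrivial character
\[
\chi=\prod_{-w<t\le0}e\big(p_t\theta_{t,n}+q_t(\theta^\delta_{t,n}-\theta_{t,n})\big),\qquad p_t,q_t\in\mathbb Z .
\]
Our estimates are uniform in the bulk noise, so we may shift time and assume $(p_0,q_0)\ne(0,0)$.

If $p_0\ne0$, then $f_0$ enters $\chi$ only through the factor $e(p_0b^nf_0)$, and $\E\chi=0$. Let $p_0=0$ and $q_0\ne0$. The variable $\xi_{0,0}$ enters only through $e(q_0\delta b^n\xi_{0,0})$, so $|\E\chi|\le\operatorname{var}p/(\delta b^n)$. This is $O(\delta)$ for $n>2N_*$. It remains to treat $xN\le n\le2N_*$, where we can use~\eqref{eq:d}.

Choose $x_0\in(0,1)$ so close to one that $\alpha=(1-x_0)\Lambda$ satisfies
\begin{equation}
\tfrac54\alpha<(x-1)\ln b .
\label{eq:alpha}
\end{equation}
Apply Lemma~\ref{le:lin} with $\beta=\alpha/4$. Then $\epsilon$ equals $e^{-3\alpha N/4}$ up to a bounded factor.

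\emph{Step 1: reduction to site $m$.} Let $\mathcal G$ be generated by the noise, the values $f_t$ with $t\le-2$, and the digits of $f_{-1}$ beyond the $m$th. All $d_{-1,k}$ are $\mathcal G$-measurable. By~\eqref{eq:tri}, so are the phases $\theta_{-1,k}$ with $k\ge m$. Consequently $d_{0,n}-b^{n-m}d_{0,m}$ and all factors of $\chi$ with $t<0$ are $\mathcal G$-measurable. With $\nu=q_0b^{n-m}$ we obtain
\begin{equation}
|\E\chi|^2\le\E\,\big|\E[e(\nu d_{0,m})\mid\mathcal G]\big|^2=\E\,e(\nu\Phi),\qquad \Phi=d_{0,m}-\tilde d_{0,m}.
\label{eq:cs}
\end{equation}
A tilde means that the first $m$ digits of $f_{-1}$ have been drawn anew. By~\eqref{eq:d},
\[
\Phi=\sum_{k=1}^mb^{m-k}\big[H(\theta_{-1,k},d_{-1,k})-H(\tilde\theta_{-1,k},d_{-1,k})\big].
\]

\emph{Step 2: dependence on $\zeta$.} Differentiation gives
\[
\partial_\zeta\Phi=\sum_{k=1}^mb^{m-k}\big[g(\theta_{-1,k}+d_{-1,k})-g(\tilde\theta_{-1,k}+d_{-1,k})\big]\partial_\zeta d_{-1,k}.
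\]
Put $y_k=b^{m-k}W_s(-1,k)$ and $C_k'=C_{-1,k}$. These numbers depend only on $f_t$ with $t\le-2$. The $y_k$ are positive and nondecreasing, because $W_s(-1,k+1)\ge bW_s(-1,k)$. On the event of Lemma~\ref{le:lin} we have $\delta y_k\le\delta y_m\le\epsilon$. Equations~\eqref{eq:small} and~\eqref{eq:der} then give, for all values of the noise,
\begin{equation}
\partial_\zeta\Phi=\delta\big[\Psi(f_{-1})-\Psi(\tilde f_{-1})\big]+O(N^2\epsilon^2),\qquad
\partial_\zeta^2\Phi=O(N^2\epsilon^2),
\label{eq:Phi}
\end{equation}
with $\Psi$ as in Lemma~\ref{le:anti}.

Fix $J$. By~\eqref{eq:ray}, w.h.p.
\[
\delta y_{m-2LJ}\ge\delta W_s(-1,m-2LJ)\ge\epsilon e^{-2\beta N}.
\]
The right-hand side is of order $e^{-5\alpha N/4}$, while the errors in~\eqref{eq:Phi} are $O(N^2e^{-3\alpha N/2})$. Apply Lemma~\ref{le:anti} conditionally on $(f_t)_{t\le-2}$. It gives an event of probability at least $1-b^LJ^{-1/2}-o(1)$, depending only on $f$ and $\tilde f_{-1}$, on which~\eqref{eq:Phi} holds and
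\[
|\partial_\zeta\Phi|\ge c'e^{-5\alpha N/4}\quad\text{for all values of the noise,}
\]
with a constant $c'>0$.

\emph{Step 3: integration over $\zeta$.} On this event, fix all other variables and integrate by parts:
\[
\Big|\int e(\nu\Phi)\,p(\zeta)\,d\zeta\Big|
\le\frac1{2\pi|\nu|}\left(\frac{\operatorname{var}p}{\min|\partial_\zeta\Phi|}+\frac{\max|\partial^2_\zeta\Phi|}{\min|\partial_\zeta\Phi|^2}\right)
=O\!\left(\frac{e^{5\alpha N/4}+N^2e^{\alpha N}}{|\nu|}\right).
\]
Since $|\nu|\ge b^{(x-1)N}$, this tends to zero by~\eqref{eq:alpha}. From~\eqref{eq:cs} we get $\limsup|\E\chi|^2\le b^LJ^{-1/2}$. As $J$ is arbitrary, $\E\chi\to0$.
\end{proof}

\section{Long records and a second length}
\label{sec:second}

Theorem~\ref{th:sharp}(b) concerns windows of fixed duration. Longer windows behave differently. Consider the records
\[
R=(\theta_{t,n})_{-n<t\le w},\qquad R^\delta=(\theta^\delta_{t,n})_{-n<t\le w}.
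\]
Each of them, taken alone, is uniform on the torus of dimension $n+w$.

\begin{theorem}\label{th:second}
(a) Suppose that the noise acts only at the inlet. Then $R^\delta$ lies in a set determined by $f$, of volume at most $b^{n^2}(2\delta b^n)^w$. It also lies in a set determined by $R$, of volume at most $b^{n^2}(2\delta b^{2n})^w$.

(b) With or without bulk noise, the law of $R^\delta$ given $f$ is within total variation distance $(n+w)\operatorname{var}p/(\delta b^n)$ of the uniform law.
\end{theorem}

\begin{proof}
(a) Both runs satisfy $b\,\theta_{t,k}=\theta_{t,k+1}-G(\theta_{t-1,k+1})$. Start from the first $n$ entries of a record and go down in $k$. Each phase with $1\le k<n$ and $-k<t\le0$ is then determined up to $b$ choices. So there are at most $b^{n(n-1)/2}$ candidates for the row $t=0$ at the sites $1,\dots,n$.

Fix a candidate for the noisy run, and fix $f_1,\dots,f_w$. The last $w$ entries of $R^\delta$ are then a smooth function of $(\xi_{1,0},\dots,\xi_{w,0})\in[-1,1]^w$. By~\eqref{eq:tri}, its Jacobian matrix is triangular with diagonal entries $\delta b^n$. Its image thus has volume at most $(2\delta b^n)^w$. Summing over the candidates and integrating over the first $n$ entries proves the first bound.

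Next, a row $t-1$ and the value $\theta_{t,n}$ determine $f_t$, and with it the row $t$, up to $b^n$ choices. Hence $R$ leaves at most $b^{n(n-1)/2+nw}$ candidates for $(f_1,\dots,f_w)$. The union of the corresponding sets gives the second bound.

(b) Condition on $f$, on the bulk noise and on the earlier inlet noise. Then $\theta^\delta_{t,n}$ equals $a\xi_{t,0}$ plus a constant, where $a=\delta b^n$. The density of $a\xi_{t,0}\bmod1$ is the Riemann sum $a^{-1}\sum_ip((z+i)/a)$, which differs from one by at most $\operatorname{var}p/a$. The errors of the $n+w$ steps add.
\end{proof}

Let the noise act at the inlet, let $n\le xN_*$ with $x<1$, and take $w=\lceil2N_*/(1-x)\rceil$. The first volume is then at most $2^w\delta^{N_*}$, which tends to zero. The true record always belongs to this set, whereas a record produced by an independent inlet signal belongs to it with vanishing probability. For $n\ge xN_*$ with $x>1$, part~(b) shows that no record of duration $O(N_*)$ can make this distinction. Thus $N_*$ is a second sharp threshold. Below $N_*/2$, the second bound shows in the same way that the two long records suffice to detect the common inlet, even if $f$ is unknown.

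For the Arnold map, $e^{\lambda(0)}=(1+\sqrt{1-K^2})/2$, and~\eqref{eq:Lambda} gives
\[
\frac{N_*}{N}=\frac{\Lambda}{\ln b}\ge\log_b\frac{2b}{1-\sqrt{1-K^2}} .
\]
For $b=2$ this exceeds two for all $K$, so that even $N_*/2$ lies in the stochastic zone. For $b=2$ and $K=0.6$ the ratio exceeds $4.3$, and it diverges as $K\to0$.

The two lengths have a simple meaning in the space-time duality of Ref.~\cite{P25}. The largest growth rate of the spatial evolution is $\Lambda$. Its rate of volume growth, per time step of the signal, is $\ln b$. A related role of volume growth is known for the dissipation time of noisy toral automorphisms~\cite{FW}.

\section{Nonlinear mismatch in the chain of amplifiers}
\label{sec:chain}

In the chain~\eqref{eq:chain} the multipliers change sign, and the statistics of the developed state are unknown. The analogue of Theorem~\ref{th:sharp}(a) nevertheless follows from homogeneity alone.

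The linearization at site $n$ is the operator $J_nU=D[F'(u_{n-1})U]$. Put $P_{k,n}=J_n\cdots J_{k+1}$, with $P_{k,k}$ the identity, and define the gain
\[
\mathcal A_{k,n}(t)=\sup_{|U|\le1}|(P_{k,n}U)(t)| .
\]
In this section $\Lambda$ is the smallest constant such that $\limsup_n n^{-1}\ln\mathcal A_{0,n}(0)\le\Lambda$ almost surely, and again $N=\Lambda^{-1}\ln(1/\delta)$.

\begin{theorem}\label{th:chain}
Consider a homogeneous regime with $\Lambda>0$. Let $0<x<1$, $\eta>0$ and $n=\lfloor xN\rfloor$. Then w.h.p.\ as $\delta\to0$,
\[
|u_n^\delta(0)-u_n(0)|\le\delta^{1-x-\eta}.
\]
If $n^{-1}\ln\mathcal A_{0,n}(0)\to\Lambda$ in probability, then also $|u_n^\delta(0)-u_n(0)|\ge\delta^{1-x+\eta}$ w.h.p.
\end{theorem}

\begin{proof}
Let $M_1=\max(1,\sup|F'|)$ and $M_2=\sup|F''|$. Fix $0<\beta<(1-x)\Lambda/6$.

\emph{Remote past.} Switch the noise off before time $-T$, and let $E_n$ be the resulting change of $u_n^\delta$. W.h.p.\ all $|E_n(-T)|$ are below a constant $C$. For $t>-T$ we have $\frac{d}{dt}|E_n|\le-|E_n|+M_1|E_{n-1}|$, with $E_0=0$. By comparison, $|E_n(t)|\le C(2M_1)^ne^{-(t+T)/2}$. Choose $T$ proportional to $N$ and so large that $(2M_1)^Ne^{-T/2}\le\delta^2$. We may then assume that the mismatch $d_n=u^\delta_n-u_n$ vanishes for $t\le-T$.

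\emph{Uniform bound on the gain.} We claim that w.h.p.
\begin{equation}
\mathcal A_{k,n}(t)\le e^{\Lambda(n-k)+\beta N}\quad\text{for all }0\le k\le n\le N,\ -T\le t\le0 .
\label{eq:unif}
\end{equation}
Take a grid $k_i=ih$, $t_j=-T+jh$, with $h=\lceil\gamma N\rceil$. It has a bounded number of points in this range. By homogeneity and the definition of $\Lambda$, w.h.p.
\[
\mathcal A_{k_i,n}(t_j)\le e^{\Lambda(n-k_i)+\gamma N}\quad\text{for all $i,j$ and all $k_i\le n\le N$.}
\]
For $|U|\le1$, let $Y(t)$ be the maximum of $e^{-\Lambda(n-k_i)}|(P_{k_i,n}U)(t)|$ over $k_i\le n\le N$. The linearized equations give $Y(t)\le e^{\gamma N}+M_1\int_{t_j}^tY$ for $t\ge t_j$. By Gronwall's inequality, $Y\le e^{\gamma N+M_1h}$ on $[t_j,t_j+h]$.

For general $k$, let $k_i$ be the first grid site not below $k$. Each $J_n$ has norm at most $M_1$. Hence $\mathcal A_{k,n}\le M_1^h\mathcal A_{k_i,n}$ if $k_i\le n$, and $\mathcal A_{k,n}\le M_1^h$ otherwise. For small $\gamma$ this proves~\eqref{eq:unif}.

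\emph{Nonlinear terms.} The mismatch satisfies the exact relation
\[
d_n=U_n+\sum_{k=2}^nP_{k,n}DQ_{k-1},\qquad U_n=P_{1,n}d_1,\qquad |Q_k|\le\tfrac12M_2d_k^2 ,
\]
where $Q_k$ is the Taylor remainder of $F$. Since $d_1/\delta$ is an Ornstein--Uhlenbeck process, w.h.p.\ $|d_1|\le\delta e^{\beta N}$ on $[-T,0]$. Put $\epsilon_n=\delta e^{\Lambda n}$. By~\eqref{eq:unif} and causality, $|U_n|\le\epsilon_ne^{2\beta N}$ on this interval.

Suppose that $|d_k|\le2\epsilon_ke^{2\beta N}$ on $[-T,0]$ for all $k<n$, where $n\le xN$. Using~\eqref{eq:unif} and $\epsilon_n\le e^{-(1-x)\Lambda N}$, we find
\begin{equation}
|d_n-U_n|\le2M_2N\epsilon_n^2e^{5\beta N}=o\big(\epsilon_ne^{-\beta N}\big),
\label{eq:rem}
\end{equation}
uniformly in $n$. This closes the induction. As $\beta$ is arbitrarily small, the upper bound follows.

\emph{Lower bound.} Given $u$, the variable $U_n(0)=\delta\int_{-T}^0\kappa(s)\xi(s)\,ds$ is Gaussian, where $\kappa$ is the kernel of $P_{1,n}D$ at time zero. Since $P_{0,n}U=P_{1,n}D[F'(u_0)U]$, we have $\int_{-\infty}^0|\kappa|\ge\mathcal A_{0,n}(0)/M_1$. Also $|\kappa(-s)|\le(M_1s)^{n-1}e^{-s}/(n-1)!$, so the times before $-T$ contribute at most $(2M_1)^ne^{-T/2}\le1$ to this integral.

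By the Cauchy--Schwarz inequality, the standard deviation of $U_n(0)$ is at least $\delta T^{-1/2}(\mathcal A_{0,n}(0)/M_1-1)$. Under the additional assumption, $|U_n(0)|\ge\epsilon_ne^{-\beta N}$ w.h.p.\ at $n=\lfloor xN\rfloor$. Together with~\eqref{eq:rem}, this proves the lower bound.
\end{proof}

\section{Discussion}
\label{sec:disc}

For the lattice~\eqref{eq:lab}, the three experimental features are now theorems.
\begin{enumerate}
\item The statistics approach a law independent of the inlet, with an error of order $b^{-n}$.
\item The response to a white inlet is reliable for all initial states. With noise, the runs still agree up to distance $(1-o(1))N$.
\item The mismatch grows at exactly the rate $\Lambda=\max_v\lambda(v)/v$. Beyond $(1+o(1))N$, all correlations between the runs in a fixed time window vanish.
\end{enumerate}
Both estimates~\eqref{eq:main} of Ref.~\cite{P25} are therefore exact in this model. In particular, fluctuating multipliers do not by themselves spoil the formula for $\Lambda$. This does not settle the case of the logistic lattice, for which a numerical discrepancy was reported in Ref.~\cite{FVV}.

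Theorem~\ref{th:second} adds an intermediate zone to the picture. For $N<n<N_*$ the turbulence is stochastic by every test of fixed duration. Yet, for inlet noise, a record of logarithmic duration still identifies the driving signal. Vanishing cross-correlations thus do not show that a flow has forgotten its inlet. Our test assumes exact records, and we have not studied its tolerance to measurement errors.

The results have several limits. The proof of independence uses the white inlet and the linear coupling to the upstream phase. Some structural assumption is needed here: for two uncoupled lattices with different exponents, the slower one stays repeatable beyond the length set by the larger exponent. For the amplifier chain we have treated only the deterministic zone. Positivity of $\Lambda$ in its turbulent state is a hypothesis, supported by the numerical value $0.314$ of Ref.~\cite{P25}, and the lower bound also assumes that $\Lambda$ exists as a limit. We make no claim about the Kuramoto--Sivashinsky equation. Finally, we have bounded the width of the transition only by $o(N)$. The polymer analogy~\cite{PP} suggests a width of order $N^{1/3}$, which remains to be proved.

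\begin{thebibliography}{99}
\bibitem{Deissler} R. J. Deissler, J. Stat. Phys. \textbf{40}, 371 (1985).
\bibitem{BKR} V. I. Borodulin, Y. S. Kachanov, and A. P. Roschektayev, J. Turbul. \textbf{12}, N23 (2011).
\bibitem{BK} V. I. Borodulin and Y. S. Kachanov, Theor. Appl. Mech. Lett. \textbf{4}, 062004 (2014).
\bibitem{P25} A. Pikovsky, Convective space-time chaos as a dynamical model of deterministic and stochastic turbulence, arXiv:2509.11341 (2025).
\bibitem{DK} R. J. Deissler and K. Kaneko, Phys. Lett. A \textbf{119}, 397 (1987).
\bibitem{P84} A. S. Pikovsky, Radiophys. Quantum Electron. \textbf{27}, 390 (1984).
\bibitem{MS} Z. F. Mainen and T. J. Sejnowski, Science \textbf{268}, 1503 (1995).
\bibitem{RP} O. Rudzick and A. Pikovsky, Phys. Rev. E \textbf{54}, 5107 (1996).
\bibitem{Baia} M. Baia \emph{et al.}, arXiv:2501.12398 (2025).
\bibitem{VFV} D. Vergni, M. Falcioni, and A. Vulpiani, Phys. Rev. E \textbf{56}, 6170 (1997).
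\bibitem{FVV} M. Falcioni, D. Vergni, and A. Vulpiani, Physica D \textbf{125}, 65 (1999); arXiv:chao-dyn/9801013.
\bibitem{LPT} S. Lepri, A. Politi, and A. Torcini, J. Stat. Phys. \textbf{82}, 1429 (1996).
\bibitem{BS} L. A. Bunimovich and Ya. G. Sinai, Nonlinearity \textbf{1}, 491 (1988).
\bibitem{KZ} G. Keller and R. Zweim\"uller, Nonlinearity \textbf{15}, 1 (2002).
\bibitem{Hedlund} G. A. Hedlund, Math. Systems Theory \textbf{3}, 320 (1969).
\bibitem{P89} A. S. Pikovsky, Phys. Lett. A \textbf{137}, 121 (1989).
\bibitem{Antonov} V. A. Antonov, Vestnik Leningrad. Univ. Mat. Mekh. Astronom., no.~2, 67 (1984).
\bibitem{LPR} R. Livi, A. Politi, and S. Ruffo, J. Phys. A \textbf{25}, 4813 (1992).
\bibitem{PP} A. Pikovsky and A. Politi, Nonlinearity \textbf{11}, 1049 (1998).
\bibitem{Kingman} J. F. C. Kingman, J. R. Stat. Soc. B \textbf{30}, 499 (1968).
\bibitem{Erdos} P. Erd\H{o}s, Bull. Amer. Math. Soc. \textbf{51}, 898 (1945).
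\bibitem{Dolgopyat} D. Dolgopyat, Ann. of Math. \textbf{147}, 357 (1998).
\bibitem{Tsujii} M. Tsujii, Ergodic Theory Dynam. Systems \textbf{28}, 291 (2008).
\bibitem{FW} A. Fannjiang and L. Wo{\l}owski, J. Stat. Phys. \textbf{113}, 335 (2003); arXiv:math/0209231.
\end{thebibliography}

\end{document}
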